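\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=2.3cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
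\DeclareMathOperator{\Spec}{Spec}

\title{On the rank of tensor and Kronecker products of $W$-states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Divide $k$ $W$-states of orders $d_1,\dots,d_k\geq 3$ into blocks, take the Kronecker product inside each block, and take the tensor product of the results. We construct a partially symmetric decomposition of this tensor of length $2^k+2^{k-2}\big(\sum_i(d_i-2)+\sum_B(d_B-2)\big)$, where $d_B$ is the largest order in the block $B$. For blocks of size one this is the bound of Canino, Casarotti and Santarsiero. It is strictly smaller for every other partition, and about half as large for high Kronecker powers. We prove that it equals the tensor rank if all blocks have size at most two, or if $k\leq 3$. In particular, the Kronecker cube of $W_d$ has rank $8d-8$. For higher Kronecker powers we prove new lower bounds.
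\end{abstract}
\maketitle

\section{Introduction}

Exact values of tensor rank are known for few infinite families, and the behavior of rank under products is poorly understood. A standard test case is the $W$-state
$$
W_d=e_2\otimes e_1\otimes\cdots\otimes e_1+\cdots+e_1\otimes\cdots\otimes e_1\otimes e_2\in(\CC^2)^{\otimes d},
$$
a symmetric tensor of border rank $2$ and rank $d$. Several $W$-states can be multiplied in two ways. The tensor product $\otimes$ keeps all the factors $\CC^2$ separate. The Kronecker product $\boxtimes$ merges all the first factors into one space, all the second factors into another, and so on. When the orders differ, we first pad the shorter tensors with factors $\CC$.

The Kronecker power $W_d^{\boxtimes k}\in(\CC^{2^k})^{\otimes d}$ describes $k$ copies of a $W$-state shared by the same $d$ parties \cite{YCGD,CCDJW}. In complexity theory, $W_3^{\boxtimes k}$ is the multiplication tensor of $\CC[x_1,\dots,x_k]/(x_1^2,\dots,x_k^2)$, that is, the tensor of subset convolution.

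For the tensor product, the equality $\rk(W_3\otimes W_3)=8$ of \cite{CJZ,CF} shows that rank is not multiplicative. General upper bounds were given in \cite{CJZ,BBCG}. Canino, Casarotti and Santarsiero \cite[Theorem 1.1]{CCS} improved them by proving that, for $d_i\geq3$, the partially symmetric rank satisfies
\begin{equation}\label{eq:CCS}
\rk_{ps}(W_{d_1}\otimes\cdots\otimes W_{d_k})\leq 2^{k-1}(d_1+\cdots+d_k-2k+2).
\end{equation}

For the Kronecker product, it is known that $\rk(W_d^{\boxtimes2})=3d-2$ \cite{YCGD,CCDJW}. Zuiddam \cite{Zui}, using a bound of Bl\"aser \cite{Bla} for the second statement, proved
\begin{equation}\label{eq:Zui}
\rk(W_3^{\boxtimes3})=16,\qquad \rk(W_3^{\boxtimes k})\geq(3-o(1))2^k .
\end{equation}
Together with the inequality $\rk(W_d^{\boxtimes k})\geq\rk(W_3^{\boxtimes k})+(d-3)(2^k-1)$ of \cite{CCDJW}, this gives $\rk(W_d^{\boxtimes 3})\geq 7d-5$ and $\rk(W_d^{\boxtimes k})\geq(1-o(1))d\,2^k$. Throughout the paper, $o(1)$ tends to zero as $k\to\infty$, uniformly in $d$. The upper bound $(k(d-1)+1)2^k$ is due to \cite{VC}. Merging factors cannot increase rank, so \eqref{eq:CCS} lowers it to $2^k+(d-2)k\,2^{k-1}$. For large $k$ this is the best earlier bound that we know.

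We treat both products at once. Let $\pi$ be a partition of $[k]=\{1,\dots,k\}$, let $\bfd=(d_1,\dots,d_k)$, and put $d_B=\max_{i\in B}d_i$ for each block $B\in\pi$. Set
$$
W_{\bfd,\pi}=\bigotimes_{B\in\pi}\big(\boxtimes_{i\in B}W_{d_i}\big),\qquad
\beta(\bfd,\pi)=2^k+2^{k-2}\Big(\sum_{i=1}^k(d_i-2)+\sum_{B\in\pi}(d_B-2)\Big).
$$

\begin{theorem}\label{thm:upper}
For all $k\geq1$, all $d_1,\dots,d_k\geq3$ and every partition $\pi$ of $[k]$,
$$
\rk_{ps}(W_{\bfd,\pi})\leq\beta(\bfd,\pi).
$$
\end{theorem}

For the partition into singletons, Theorem \ref{thm:upper} is \eqref{eq:CCS}. In general it lowers the bound inherited from \eqref{eq:CCS} by $2^{k-2}\sum(d_i-2)$, where the sum omits one index of largest order from each block. The proof is constructive. The new bound is the exact rank in the following cases.

\begin{theorem}\label{thm:exact}
Let $d_1,\dots,d_k\geq3$. If every block of $\pi$ has at most two elements, or if $k\leq3$, then
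$$
\rk(W_{\bfd,\pi})=\rk_{ps}(W_{\bfd,\pi})=\beta(\bfd,\pi).
$$
\end{theorem}

For a Kronecker power, the partially symmetric rank is the symmetric rank $\rk_s$.

\begin{corollary}\label{cor:power}
For $d\geq3$ and $k\geq1$,
$$
\rk(W_d^{\boxtimes k})\leq\rk_s(W_d^{\boxtimes k})\leq2^k+(d-2)(k+1)2^{k-2},
$$
with equalities for $k\leq3$. In particular $\rk(W_d^{\boxtimes3})=8d-8$, and subset convolution on $k$ elements has rank at most $(k+5)2^{k-2}$.
\end{corollary}

We do not know whether Corollary \ref{cor:power} is sharp for $k\geq4$. For large $k$ we prove two lower bounds. The first doubles the known coefficient of $d$. The second shows that, for symmetric rank, a factor growing with $k$ is unavoidable.

\begin{theorem}\label{thm:lower}
Let $d\geq3$.
\begin{enumerate}
\item $\rk(W_d^{\boxtimes k})\geq2^k+(d-2)\big(\rk(W_3^{\boxtimes k})-2^k\big)\geq(1-o(1))(2d-3)2^k$.
\item If $d\geq k2^k$, then $\rk_s(W_d^{\boxtimes k})\geq\big(\tfrac12-o(1)\big)\sqrt k\;d\,2^k$.
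\end{enumerate}
\end{theorem}

Our decomposition is supported on a curve, as in \cite{BBCG}, and we use the same $2^{k-1}$ concurrent lines as \cite{CCS}. The gain comes from mapping this curve to the merged factors differently. On a factor made of $m$ copies of $\CC^2$, the Segre map has degree $m$ on each line, while our map has average degree at most $(m+1)/2$. The coefficients are then read off from the residue theorem, in the spirit of the multiplication algorithms of \cite{CC}.

\subsection*{Outline of the paper}
Section \ref{sec:prelim} describes $W_{\bfd,\pi}$ through an algebra and introduces the lines. Section \ref{sec:lift} constructs the maps of low degree. In Section \ref{sec:bounds} we prove the three theorems, and we close with remarks on the remaining gap.

\section{Preliminary notions}\label{sec:prelim}

The ground field is $\CC$. For subspaces $U,V$ of a ring, $UV$ is the span of the products $uv$. For $S\subseteq[k]$ let
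$$
A_S=\CC[x_i: i\in S]/(x_i^2: i\in S),
$$
with maximal ideal $\mm_S$. It is a subalgebra of $A=A_{[k]}$, and we write $\mm=\mm_{[k]}$. Let $\eta:A\to\CC$ be the coefficient of $x_1\cdots x_k$. The pairing $(a,b)\mapsto\eta(ab)$ on $A$ is nondegenerate.

As a multilinear form on $\CC[x]/(x^2)$, the tensor $W_d$ sends $(a_1,\dots,a_d)$ to the coefficient of $x$ in $a_1\cdots a_d$. The factors of $W_{\bfd,\pi}$ are indexed by the pairs $v=(B,j)$ with $B\in\pi$ and $1\leq j\leq d_B$. Put
$$
S_v=\{i\in B: d_i\geq j\}.
$$
Then $W_{\bfd,\pi}$ is the multilinear form $(a_v)_v\mapsto\eta(\prod_va_v)$, where $a_v\in A_{S_v}$. Since all $d_i\geq3$, we have $S_{(B,j)}=B$ for $j\leq3$. Counting the pairs $(i,v)$ with $i\in S_v$ gives
\begin{equation}\label{eq:beta}
\beta(\bfd,\pi)=2^k+2^{k-2}\sum_{v=(B,j),\ j\geq3}(|S_v|+1).
\end{equation}

\begin{definition}
A \emph{decomposition} of $W_{\bfd,\pi}$ of length $r$ is an identity
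\begin{equation}\label{eq:dec}
\eta\Big(\prod_va_v\Big)=\sum_{\gamma=1}^r\lambda_\gamma\prod_v\ell_{v,\gamma}(a_v),
\end{equation}
with $\lambda_\gamma\in\CC$ and linear forms $\ell_{v,\gamma}$ on $A_{S_v}$. It is \emph{partially symmetric} if $\ell_{v,\gamma}=\ell_{v',\gamma}$ whenever $S_v=S_{v'}$. The \emph{rank} $\rk$ and the \emph{partially symmetric rank} $\rk_{ps}$ are the least lengths of decompositions of these two kinds.
\end{definition}

For the partition into singletons, $\rk_{ps}$ is the rank with respect to the Segre--Veronese variety, as in \cite{CCS}.

\begin{notation}
For $\eps\in\{\pm1\}^k$ consider the line $x_i=\eps_it$ in $\CC^k$. As $\eps$ and $-\eps$ give the same line, there are $2^{k-1}$ lines. The ideal of their union is generated by the $x_i^2-x_j^2$. Let $\KK$ be the ring of rational functions on this union. Its elements are the families $f=(f_\eps)$ with
$$
f_\eps\in\CC(t),\qquad f_{-\eps}(-t)=f_\eps(t).
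$$
We say that $f$ is \emph{polynomial on the lines} if every $f_\eps$ is a polynomial. Let $\OO\subset\KK$ be the local ring at the origin and let $s=x_1^2=\cdots=x_k^2$, so that $s_\eps=t^2$. We write
$$
\phi:\OO\to\OO/(s)=A
$$
for the quotient map. For a block $B$, let $\KK_B$ consist of the $f\in\KK$ such that $f_\eps$ depends only on $(\eps_i)_{i\in B}$. Let $\OO_B\subseteq\OO\cap\KK_B$ be the local ring defined with the variables of $B$ alone.
\end{notation}

\begin{lemma}\label{lem:res}
For $f\in\OO$,
$$
\eta(\phi(f))=2^{-k}\sum_{\eps\in\{\pm1\}^k}\eps_1\cdots\eps_k\,\Res_{t=0}\frac{f_\eps(t)\,dt}{t^{k+1}} .
$$
\end{lemma}
\begin{proof}
Both sides vanish on the $(k+1)$-st power of the maximal ideal of $\OO$, so we may take $f=x_1^{\alpha_1}\cdots x_k^{\alpha_k}$. The right side is $1$ if all $\alpha_i$ are odd and their sum is $k$, that is, if $f=x_1\cdots x_k$. Otherwise it is $0$.
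\end{proof}

\begin{example}\label{ex:one}
Our running example is $W_d^{\boxtimes3}$. There are four lines, and each of the $d$ factors is $A$. Lifting $A$ to $\OO$ by squarefree monomials gives functions of degree up to $3$ on each line, and \eqref{eq:CCS} gives $12d-16$ terms. We will see that degree $2$ is enough.
\end{example}

\section{Lifting the factors to the lines}\label{sec:lift}

In this section we fix a block $B$ and write $S_j=S_{(B,j)}$. We represent the algebras $A_{S_j}$ by functions of low degree on the lines. These functions need not lie in $\OO$. It is enough that their product does, after division by a fixed function $u$.

\begin{proposition}\label{prop:block}
There are linear maps $\sigma_S:A_S\to\KK_B$, one for each set $S$ occurring among the $S_j$, and elements $u,h\in\KK_B$ with the following properties. Here $a_j\in A_{S_j}$ are arbitrary and $f=\prod_{j=1}^{d_B}\sigma_{S_j}(a_j)$.
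\begin{enumerate}
\item The elements $u,h$ and all values of the $\sigma_S$ are polynomial on the lines. Every root $\theta$ of $u_\eps$ satisfies $0<|\theta|\leq1/3$, and every root of $h_\eps$ lies in $\{0,\pm1/2\}$.
\item Both $h/u$ and $f/u$ lie in $\OO$, and $\phi(f/u)=a_1\cdots a_{d_B}$.
\item For every $\eps$ we have $\deg u_\eps\leq\deg h_\eps$ and $\deg f_\eps\leq\deg h_\eps+|B|+1$.
\item The average of $\deg h_\eps$ over all $\eps$ is $\frac12\sum_{j=3}^{d_B}(|S_j|+1)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Renumber the variables so that $B=[m]$, and write $m=2l+1+e$ with $e\in\{0,1\}$. Let $p=\min_{i\in B}d_i\geq3$. Thus $S_j=B$ exactly for $j\leq p$.

\emph{The factors with $S\neq B$.} Choose $i_0\in S$ and set
$$
V_S=\langle1,x_{i_0}\rangle\prod_{i\in S\setminus\{i_0\}}\langle1,x_{i_0}+x_i\rangle,\qquad
h_S=x_{i_0}\prod_{i\in S\setminus\{i_0\}}(1+x_{i_0}+x_i).
$$
The space $\phi(V_S)\subseteq A_S$ is stable under multiplication by $x_{i_0}$ and maps onto $A_S/(x_{i_0})$. Hence it equals $A_S$. Let $\sigma_S:A_S\to V_S$ be a linear section of $\phi$. The function $x_{i_0}+x_i$ vanishes on the lines with $\eps_i=-\eps_{i_0}$. So on each line the elements of $V_S$ have degree at most
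$$
1+|\{i\in S\setminus\{i_0\}:\eps_i=\eps_{i_0}\}|=\deg(h_S)_\eps ,
$$
and the average of this number is $(|S|+1)/2$.

\emph{The factors with $S=B$.} For $1\leq i\leq l$ put $z_i=x_{2i}x_{2i+1}/x_1\in\KK_B$. On each line $z_i=\pm t$, and
$$
z_i^2=s,\qquad x_1z_i=x_{2i}x_{2i+1},\qquad x_{2i}z_i=x_1x_{2i+1},\qquad x_{2i+1}z_i=x_1x_{2i}.
$$
Hence, for $y\in\{x_1,x_{2i},x_{2i+1}\}$ and $c\in\CC$,
\begin{equation}\label{eq:div}
\frac{y}{1+cz_i}=\frac{y-c\,yz_i}{1-c^2s}\in\OO_B.
\end{equation}
Define
\begin{gather*}
P_i=\langle1+z_i,\,x_1,\,x_{2i},\,x_{2i+1}\rangle,\qquad
V=\langle1,x_1\rangle\,\langle1,x_1+x_m\rangle^e\,P_1\cdots P_l,\\
w=\prod_{i=1}^l(1+z_i),\qquad u=\prod_{i=1}^l(1+pz_i).
\end{gather*}
By \eqref{eq:div}, the space $P_i/(1+z_i)$ lies in $\OO_B$, and its image under $\phi$ is
$$
\langle1,\ x_1-x_{2i}x_{2i+1},\ x_{2i}-x_1x_{2i+1},\ x_{2i+1}-x_1x_{2i}\rangle .
$$
Modulo $x_1$ this is $A_{\{2i,2i+1\}}$. Thus $\phi(V/w)$ maps onto $A_B/(x_1)$. It is also stable under multiplication by $x_1$, so $\phi(V/w)=A_B$.

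Next, $z_i^2=x_1^2$ and $z_i^3=x_1x_{2i}x_{2i+1}$, so $(1+z_i)^p-(1+pz_i)\in x_1\OO_B$. By \eqref{eq:div}, the quotient $(1+z_i)^p/(1+pz_i)$ is a unit of $\OO_B$, and therefore so is $w^p/u$. Every unit of $A_B$ has a $p$-th root, by the binomial series. Choose $\omega\in A_B$ with $\omega^p=\phi(w^p/u)$, and choose a linear map $\sigma_B:A_B\to V$ with
$$
\phi(\sigma_B(a)/w)=\omega^{-1}a\qquad\text{for all }a\in A_B.
$$
Then
$$
\frac fu=\frac{w^p}{u}\prod_{j\leq p}\frac{\sigma_B(a_j)}{w}\prod_{j>p}\sigma_{S_j}(a_j)
$$
lies in $\OO$ and has image $a_1\cdots a_{d_B}$ under $\phi$.

\emph{The function $h$.} Put
$$
h=x_1^{(p-2)(l+1)-e}\,(1+x_1+x_m)^{pe}\prod_{j>p}h_{S_j}.
$$
Property (1) holds because the roots of $u_\eps$ are among $\pm1/p$. The exponent of $x_1$ is at least $l$. So $h/u\in\OO$ by \eqref{eq:div}, which completes (2), and $\deg u_\eps=l\leq\deg h_\eps$.

Let $\chi(\eps)$ be $1$ if $\eps_1=\eps_m$, and $0$ otherwise. On the line $\eps$, a product of $p$ elements of $V$ has degree at most
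$$
p(l+1)+pe\chi(\eps)=\big[(p-2)(l+1)-e+pe\chi(\eps)\big]+m+1 .
$$
The bracket is the degree of the product of the first two factors of $h$. With the degree bound for the $V_S$, this proves (3). The average of the bracket is $(p-2)(l+1+e/2)=(p-2)(m+1)/2$, which proves (4).
\end{proof}

\begin{example}\label{ex:two}
For $W_d^{\boxtimes3}$ we have $l=1$, $e=0$ and $p=d$. With $z=x_2x_3/x_1$,
$$
V=\langle1,x_1\rangle\langle1+z,x_1,x_2,x_3\rangle,\qquad u=1+dz,\qquad h=x_1^{2d-4}.
$$
Every element of $V$ has degree at most $2$ on each of the four lines.
\end{example}

\section{Computing the bounds}\label{sec:bounds}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Apply Proposition \ref{prop:block} to every block $B$, obtaining maps $\sigma_S$ and elements $u_B,h_B$. Put
$$
u=\prod_Bu_B,\qquad h=\prod_Bh_B,\qquad g=u-c\,s\,h,
$$
where $c\neq0$ is a constant. By properties (1) and (3), the polynomial $g_\eps$ has degree $2+\deg h_\eps$ and does not vanish at $0$. By (1), $u_\eps$ and $t^2h_\eps$ are coprime. Hence $g_\eps$ has a multiple root only if $c$ is a critical value of the nonconstant function $u_\eps/(t^2h_\eps)$. We choose $c$ so that all $g_\eps$ have simple roots.

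Given $a_v\in A_{S_v}$, let $f_B$ be the product of the $\sigma_{S_v}(a_v)$ over the factors $v$ of the block $B$, and let $f=\prod_Bf_B$. By (2) we have $g/u\in1+s\OO$. So $f/g\in\OO$ and $\phi(f/g)=\phi(f/u)=\prod_va_v$. Lemma \ref{lem:res} gives
$$
\eta\Big(\prod_va_v\Big)=\Res_{t=0}\Phi(t)\frac{dt}t,\qquad\text{where}\quad
\Phi(t)=2^{-k}\sum_\eps\frac{\eps_1\cdots\eps_k}{t^k}\,\frac{f_\eps(t)}{g_\eps(t)} .
$$

We claim that $\Phi$ vanishes at infinity. Since $\deg u_\eps\leq\deg h_\eps$, we can expand
$$
\frac1{g_\eps}=-\sum_{\nu\geq0}\frac{u_\eps^\nu}{(ct^2h_\eps)^{\nu+1}}
$$
as a Laurent series in $t^{-1}$. For each $\nu$ the sum over $\eps$ splits as a product over the blocks:
$$
\Phi=-2^{-k}\sum_{\nu\geq0}(ct^2)^{-\nu-1}\prod_{B\in\pi}\Psi_{B,\nu},\qquad
\Psi_{B,\nu}(t)=\sum_{\eps\in\{\pm1\}^B}\frac{\prod_{i\in B}\eps_i}{t^{|B|}}\left(\frac{f_Bu_B^\nu}{h_B^{\nu+1}}\right)_{\eps}(t).
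$$
By (3), $\Psi_{B,\nu}$ has at most a simple pole at infinity. The substitution $(\eps,t)\mapsto(-\eps,-t)$ shows that it is an even function of $t$, so it has no pole there. This proves the claim.

Thus $\Phi\,dt/t$ has no residue at infinity. Its poles other than $0$ are among the roots of the $g_\eps$. The pairs $(\eps,\theta)$ and $(-\eps,-\theta)$ contribute equal residues, so the residue theorem gives
\begin{equation}\label{eq:explicit}
\eta\Big(\prod_va_v\Big)=-2^{1-k}\sum_{\eps:\ \eps_1=1}\ \sum_{\theta:\ g_\eps(\theta)=0}\frac{\eps_1\cdots\eps_k}{\theta^{k+1}g_\eps'(\theta)}\prod_v\sigma_{S_v}(a_v)_\eps(\theta).
\end{equation}
The linear form $a\mapsto\sigma_{S_v}(a)_\eps(\theta)$ depends on $v$ only through $S_v$. So \eqref{eq:explicit} is a partially symmetric decomposition. By (4) and \eqref{eq:beta}, its length is
\[
\sum_{\eps:\ \eps_1=1}(2+\deg h_\eps)=2^{k-1}\Big(2+\frac12\sum_{v=(B,j),\ j\geq3}(|S_v|+1)\Big)=\beta(\bfd,\pi).\qedhere
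\]
\end{proof}

\begin{example}
In Example \ref{ex:two} we get $g_\eps=1+d\,\eps_1\eps_2\eps_3\,t-ct^{2d-2}$. Its roots on the four lines give a symmetric decomposition of $W_d^{\boxtimes3}$ with $8d-8$ terms. For $d=3$ we may take $c=1$, and the sixteen points are given by the roots of $t^4\pm3t-1$.
\end{example}

\subsection{Lower bounds for the tensor rank}

Fix a decomposition \eqref{eq:dec} of length $r$, not necessarily partially symmetric. Dropping zero terms, we assume that all $\ell_{v,\gamma}$ are nonzero. Regard $\CC^r$ as a ring under coordinatewise multiplication. Let
$$
\ell_v=(\ell_{v,1},\dots,\ell_{v,r}):A_{S_v}\to\CC^r,
$$
let $V_v$ be its image, and put $U_J=\prod_{v\in J}V_v$ for a set $J$ of factors. We will estimate how fast $\dim U_J$ grows with $J$.

\begin{lemma}\label{lem:psi}
If $J$ contains none of the factors $(B,2)$, there is a linear map $\psi_J:U_J\to A$ with
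$$
\psi_J\Big(\prod_{v\in J}\ell_v(a_v)\Big)=\prod_{v\in J}a_v .
$$
It is surjective if $J$ contains all the factors $(B,1)$.
\end{lemma}
\begin{proof}
Take a vanishing linear combination of products $\prod_{v\in J}\ell_v(a_v)$, and let $a\in A$ be the same combination of the products $\prod_{v\in J}a_v$. In \eqref{eq:dec}, put arbitrary $b_B\in A_B$ in the factors $(B,2)$, and put $1$ in the other factors outside $J$. We get $\eta(a\prod_Bb_B)=0$. The products $\prod_Bb_B$ span $A$, so $a=0$ and $\psi_J$ is well defined. The same spanning property gives surjectivity.
\end{proof}

Suppose that $v\notin J$ and that $J\cup\{v\}$ contains no factor $(B,2)$. Taking $\psi=\psi_J$ and $\psi'=\psi_{J\cup\{v\}}$ puts us in the following situation.

\begin{quote}
$(*)$\quad The map $\ell:A_S\to\CC^r$ is linear, with image $V$, and none of its coordinates is identically zero. We have a subspace $U\subseteq\CC^r$ and linear maps $\psi:U\to A$ and $\psi':UV\to A$ such that $\psi'(y\,\ell(a))=\psi(y)\,a$ for all $y\in U$ and $a\in A_S$.
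\end{quote}

Condition $(*)$ passes to subspaces of $U$. For an $A_S$-module $M$, let $\soc M$ be the submodule annihilated by $\mm_S$. The next lemma is a module version of the Alder--Strassen bound \cite{AS} for $A_S$. For $|S|=1$ it is close to the lower bound for matrix pencils in \cite{JaJa}.

\begin{lemma}\label{lem:socle}
Assume $(*)$ and let $M=\psi(U)A_S$. Then
$$
\dim UV-\dim U\geq\dim M-\dim\soc M .
$$
In particular, if $\psi$ is surjective, then $\dim UV-\dim U\geq2^k-2^{k-|S|}$.
\end{lemma}
\begin{proof}
We use induction on $\dim U$, the case $U=0$ being trivial. If $U\neq0$ then $UV\neq0$. Choose a monomial $a\in A_S$ of maximal degree with $U\ell(a)\neq0$. Then $U\ell(b)=0$ for all $b\in\mm_Sa$. Hence $\psi(U)\,\mm_Sa=0$, that is, $\psi(U)a\subseteq\soc M$.

Let $K=\{y\in U:y\,\ell(a)=0\}$, a proper subspace of $U$, and let $M'=\psi(K)A_S$. The space $KV$ is supported on the coordinates where $\ell(a)$ vanishes, and $U\ell(a)$ is supported on the other coordinates. So their sum is direct. The map $\psi'$ sends this sum into $M'+\soc M$, and it sends $UV$ onto $M$. Therefore
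$$
\dim UV\geq\dim KV+(\dim U-\dim K)+\dim M-\dim(M'+\soc M).
$$
By induction, $\dim KV-\dim K\geq\dim M'-\dim\soc M'$. Since $M'\cap\soc M=\soc M'$, the first assertion follows. If $\psi$ is surjective, then $M=A$ is free of rank $2^{k-|S|}$ over $A_S$, and its socle has dimension $2^{k-|S|}$.
\end{proof}

When $S=[k]$, a substitution argument reduces the estimate to tensors of order three.

\begin{lemma}\label{lem:three}
Assume $(*)$ with $S=[k]$ and $\psi$ surjective. Then
$$
\dim UV-\dim U\geq\rk(W_3^{\boxtimes k})-2^k .
$$
\end{lemma}
\begin{proof}
Suppose that $\psi$ is not injective. Choose $y\in\ker\psi$ and a coordinate $\gamma$ with $y_\gamma\neq0$. Let $U'\subset U$ be the hyperplane on which this coordinate vanishes. Then $U=U'\oplus\langle y\rangle$, so $\psi(U')=A$. The coordinate $\gamma$ vanishes on $U'V$ but not on $UV$, so
$$
\dim U'V-\dim U'\leq\dim UV-\dim U .
$$
Repeating this step, we may assume that $\psi$ is bijective, so that $\dim U=2^k$.

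Now $ab=\psi'\big(\psi^{-1}(a)\,\ell(b)\big)$ for all $a,b\in A$. Choose $\dim UV$ coordinates of $\CC^r$ onto which $UV$ projects isomorphically, and express $\psi'$ in terms of them. This writes the multiplication of $A$ as a sum of $\dim UV$ tensors of rank at most one. The pairing given by $\eta$ identifies this multiplication with $W_3^{\boxtimes k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact} and of Theorem \ref{thm:lower}(1)]
Start with the set $J$ of all factors $(B,1)$. By Lemma \ref{lem:psi}, $\dim U_J\geq2^k$. Add the factors $v=(B,j)$ with $j\geq3$ one at a time, and let $\Delta_v$ be the change in $\dim U_J$ when $v$ is added. The final space lies in $\CC^r$, so
$$
r\geq2^k+\sum_{v=(B,j),\ j\geq3}\Delta_v .
$$
At every step $(*)$ holds with $\psi$ surjective.

If $|S_v|\in\{1,2\}$, Lemma \ref{lem:socle} gives $\Delta_v\geq2^k-2^{k-|S_v|}=(|S_v|+1)2^{k-2}$. If $|S_v|=k=3$, Lemma \ref{lem:three} and \eqref{eq:Zui} give $\Delta_v\geq8=(|S_v|+1)2^{k-2}$. Under the hypotheses of Theorem \ref{thm:exact} these cases cover all factors. Hence $r\geq\beta(\bfd,\pi)$ by \eqref{eq:beta}, and Theorem \ref{thm:upper} gives equality.

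For $W_d^{\boxtimes k}$, Lemma \ref{lem:three} applies at each of the $d-2$ steps. This is the first inequality of Theorem \ref{thm:lower}(1). The second follows from \eqref{eq:Zui}.
\end{proof}

\subsection{Symmetric rank of high Kronecker powers}

Let $k\geq2$, and let $\PP$ be the projective space of dimension $2^k-1$ whose space of linear forms is $A$. The kernels of the multiplication maps $\Sym^jA\to A$ form the ideal $I_Z$ of a nonreduced scheme $Z\cong\Spec A$. It spans $\PP$ and is supported at one point $o$. A \emph{curve} will be a reduced projective scheme $C$ of pure dimension one, with arithmetic genus $p_a(C)=1-\chi(\OO_C)$. We write $H_X$ for the Hilbert function of $X\subset\PP$, and $\Delta H_X(j)=H_X(j)-H_X(j-1)$.

We use three known results. In the first two, $\Gamma\subset\PP$ is a finite set.
\begin{itemize}
\item (Macaulay; see \cite{Mig}.) If $\Delta H_\Gamma(j)\leq j$, then $\Delta H_\Gamma$ is nonincreasing from degree $j$ on.
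\item (Bigatti--Geramita--Migliore \cite[Theorem 3.6]{BGM}.) If $\Delta H_\Gamma(i)=\Delta H_\Gamma(i+1)=e$ with $0<e\leq i$, then the forms of degree at most $i$ in $I_\Gamma$ generate the saturated ideal of a reduced scheme of dimension one and degree $e$, possibly with isolated points.
\item (Rado--Horn \cite{Horn}.) A finite set of vectors is a union of $\tau$ linearly independent sets if each of its subsets $Y$ spans a space of dimension at least $|Y|/\tau$.
\end{itemize}

\begin{lemma}\label{lem:curve}
Let $D\geq1$ be an integer such that every curve in $\PP$ containing $Z$ has degree at least $D$. Then $\rk_s(W_d^{\boxtimes k})\geq D(d-2D)$.
\end{lemma}
\begin{proof}
Let $\Gamma\subset\PP$ be the set of points of a symmetric decomposition. Lemma \ref{lem:psi} says that $(I_\Gamma)_j\subseteq I_Z$ for $j\leq d-1$. Since $|\Gamma|=\sum_j\Delta H_\Gamma(j)$, it is enough to show that $\Delta H_\Gamma(j)\geq D$ for $D\leq j\leq d-1-D$.

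Suppose that this fails for some $j$. By Macaulay's theorem there is an $i$ with $j\leq i<j+D$ and $\Delta H_\Gamma(i)=\Delta H_\Gamma(i+1)=e<D$. If $e=0$, then $I_\Gamma$ is generated in degrees at most $i$. So $Z\subseteq\Gamma$, which is impossible because $Z$ is not reduced. If $e>0$, then $Z$ lies in a reduced scheme of dimension one and degree $e$. The point $o$ cannot be isolated in that scheme. So $Z$ lies on a curve of degree $e<D$, a contradiction.
\end{proof}

Next we show that containing $Z$ forces a large genus. The use of a general quadric in the ideal is modeled on the argument of Ranestad and Schreyer \cite{RS}.

\begin{lemma}\label{lem:genus}
Let $C$ be a curve all of whose components pass through $o$. Suppose that $\OO_{C,o}$ surjects onto $A/\bb$, where $\bb$ is a proper ideal. Then
$$
p_a(C)\geq\sum_{j\geq1}\dim\,(\mm^{2j+1}+\bb)/\bb .
$$
\end{lemma}
\begin{proof}
Let $R=\OO_{C,o}$, with maximal ideal $\nn$. Let $\tilde R$ be its normalization and $\tilde\nn$ the Jacobson radical of $\tilde R$. The ideal $\nn$ is generated by lifts of the $x_i$ together with generators of the kernel of $R\to A/\bb$. The squares of all these generators lie in the kernel. Let $q\in\nn^2$ be a general linear combination of these squares. On each branch at $o$, the order of $q$ is twice the least order of an element of $\nn$. So $q$ is a nonzerodivisor and
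$$
\nn\subseteq q^{-1}\nn^3\subseteq q^{-2}\nn^5\subseteq\cdots\subseteq\tilde\nn .
$$
The $j$-th quotient of this chain is isomorphic to $\nn^{2j+1}/q\nn^{2j-1}$. It surjects onto $(\mm^{2j+1}+\bb)/\bb$, because $q$ maps to zero.

It remains to see that $\dim\tilde\nn/\nn\leq p_a(C)$. Let $b$ be the number of branches at $o$. The normalization $\tilde C$ has at most $b$ components, so $\chi(\OO_{\tilde C})\leq b$. Hence
\[
\dim\tilde\nn/\nn=\dim\tilde R/R-b+1\leq\chi(\OO_{\tilde C})-\chi(\OO_C)-b+1\leq p_a(C).\qedhere
\]
\end{proof}

We compare this with Castelnuovo's upper bound for the genus. As the curve may be reducible, we first remove the components whose span is too small for their degree.

\begin{proposition}\label{prop:degree}
For every curve $C\subset\PP$ containing $Z$ and every integer $\tau\geq1$,
$$
\tau\deg C\geq\sum_{j=1}^{\tau^2}(\dim\mm^{2j+1}-1).
$$
\end{proposition}
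\begin{proof}
We may discard the components that miss $o$. Let $X$ be a general hyperplane section of $C$. For $Y\subseteq X$, let $\rho(Y)$ be the dimension of the vector space spanned by $Y$. The function $\rho$ is submodular, so the subsets maximizing $|Y|-\tau\rho(Y)$ are closed under union. Let $X_0$ be the largest of them.

The monodromy of the general hyperplane section preserves $\rho$, and hence $X_0$. It is transitive on the points of each irreducible component of $C$, because the corresponding incidence variety is irreducible. So $X_0$ is the hyperplane section of a union $C_0$ of components. Let $C_1$ be the union of the other components, let $X_1=X\setminus X_0$, and put $D_i=\deg C_i$. Either of $C_0,C_1$ may be empty. Comparing $X_0$ with $\emptyset$ and with $X_0\cup Y$ gives
\begin{equation}\label{eq:HN}
\tau\rho(X_0)\leq D_0,\qquad |Y|\leq\tau\rho(Y)\quad\text{for all }Y\subseteq X_1 .
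\end{equation}

If $C_0$ is nonempty, it is connected and reduced. A linear form vanishing on $X_0$ then agrees on $C_0$ with a scalar multiple of the equation of the hyperplane. In all cases, therefore, $(I_{C_0})_1$ has codimension at most $\rho(X_0)+1$ in $A$. Let $\bb\subseteq A$ be the ideal of $Z\cap C_1$ in $Z$. Since $I_{C_0}I_{C_1}\subseteq I_Z$, the ideal $\bb$ is orthogonal to $(I_{C_0})_1$ for the pairing given by $\eta$. Thus
\begin{equation}\label{eq:b}
\dim\bb\leq D_0/\tau+1 .
\end{equation}
If $C_1$ is empty, then $\bb=A$ and \eqref{eq:b} already implies the proposition. Assume that $C_1$ is nonempty.

By \eqref{eq:HN} and the Rado--Horn theorem, $X_1$ is a disjoint union of independent sets $Y_1,\dots,Y_\tau$, which we order by decreasing size. Let $y\in X_1$. If $y\in Y_i$, one hyperplane missing $y$ contains $Y_i\setminus\{y\}$. If $y\notin Y_i$, two hyperplanes missing $y$ cover $Y_i$. This is clear if $y$ is outside the span of $Y_i$. Otherwise, choose $y'\in Y_i$ occurring in the expansion of $y$, and cover $\{y'\}$ and $Y_i\setminus\{y'\}$ separately. It follows that $Y_1\cup\cdots\cup Y_j$ imposes independent conditions on forms of degree $2j-1$. Hence
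$$
H_{X_1}(2j)\geq H_{X_1}(2j-1)\geq jD_1/\tau\qquad\text{for }1\leq j\leq\tau .
$$
We have $\Delta H_{C_1}(i)\geq H_{X_1}(i)$ for all $i$, and $H_{C_1}(i)=D_1i+1-p_a(C_1)$ for large $i$. Summing over $i$, we get
$$
p_a(C_1)\leq\sum_{i\geq1}\big(D_1-H_{X_1}(i)\big)\leq2D_1\sum_{j=1}^\tau\Big(1-\frac j\tau\Big)\leq\tau D_1 .
$$
Lemma \ref{lem:genus} for $C_1$, together with \eqref{eq:b}, now gives
$$
\tau D_1\geq\sum_{j=1}^{\tau^2}\Big(\dim\mm^{2j+1}-\frac{D_0}\tau-1\Big),
$$
which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}(2)]
Let $k$ be large and $\tau=\lfloor\sqrt k/2\rfloor$. The dimension of $\mm^i$ is the number of subsets of $[k]$ with at least $i$ elements. By Chebyshev's inequality it is $(1-o(1))2^k$, uniformly for $i\leq k/2-k^{2/3}$. This covers all but $O(k^{2/3})$ of the $\tau^2$ terms in Proposition \ref{prop:degree}. So Lemma \ref{lem:curve} applies with an integer $D=(\frac12-o(1))\sqrt k\,2^k$. For $d\geq k2^k$ we have $2D/d=o(1)$, and the bound follows.
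\end{proof}

\subsection{Further remarks on Theorem \ref{thm:upper}}

The natural question is whether $\rk(W_{\bfd,\pi})=\beta(\bfd,\pi)$ always holds. We have not settled it when $k\geq4$ and some block has at least three elements. The first open Kronecker power is $W_3^{\boxtimes4}$, whose rank lies between $33$ (see \cite{Zui}) and $36$. Equality for all $W_3^{\boxtimes k}$ would give explicit $n\times n\times n$ tensors of rank of order $n\log n$, far above the lower bound \eqref{eq:Zui}.

For symmetric rank and $d\geq k2^k$, our two bounds differ by a factor of about $\sqrt k/2$. By Lemma \ref{lem:curve}, a smaller coefficient of $d$ than in Corollary \ref{cor:power} would require a curve through $Z$ of degree less than $(k+1)2^{k-2}$. Such a curve would have to be special.

\begin{proposition}
If $C\subset\PP$ is a curve containing $Z$ with $H^1(C,\OO_C(1))=0$, then $\deg C\geq(k+1)2^{k-2}$.
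\end{proposition}
\begin{proof}
The vanishing passes to unions of components, so we may assume that all components contain $o$. Since $Z$ spans $\PP$, we have $2^k\leq h^0(\OO_C(1))=\deg C+1-p_a(C)$. Lemma \ref{lem:genus} with $\bb=0$ and the equality $\dim\mm=2^k-1$ give
\[
\deg C\geq\sum_{j\geq0}\dim\mm^{2j+1}=\sum_{S\subseteq[k]}\Big\lceil\frac{|S|}2\Big\rceil=(k+1)2^{k-2}.\qedhere
\]
\end{proof}

\end{document}
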